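\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On the Size of a Time-Dependent Black Hole:\\ The Schwarzschild Shadow is Still the Biggest}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

The bound $R_{\rm sh}\le 3\sqrt3M$ on the shadow radius was conjectured, and later proved, for static and spherically symmetric black holes. We extend it to spherically symmetric spacetimes with arbitrary time dependence, with $M$ the ADM mass. We assume the radial part of the dominant energy condition and $\rho-p_r+p_t\ge0$, which hold for perfect fluids with $\rho\ge|p|$, collisionless matter, null dust and gauge fields. Equality holds precisely when the spacetime is Schwarzschild outside the critical light ray. The same proof bounds the deflection angle, works in all dimensions $D\ge4$, and gives the smaller Reissner--Nordstr\"om bound in the presence of charge. At late times $M$ can be replaced by the final Bondi mass. Under the dominant energy condition alone, which also admits general scalar fields, we prove $R_{\rm sh}<25M$ in four dimensions.

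\tableofcontents

\section{Introduction}

A distant observer measures the size of a black hole by its shadow. It is therefore natural to ask how large a shadow a given mass can cast. Building on the photon sphere bounds of Hod \cite{Hod} and of Cveti\v c, Gibbons and Pope \cite{CGP}, L\"u and Lyu \cite{LL} conjectured that the horizon, photon sphere and shadow radii of a static, spherically symmetric black hole obey
\be
\tfrac32R_+\le R_{\rm ph}\le \frac{R_{\rm sh}}{\sqrt3}\le 3M\,.\label{chain}
\ee
They checked this on many exact solutions and proposed a version in higher dimensions. The last inequality,
\be
R_{\rm sh}\le 3\sqrt3\,M\,,\label{bound}
\ee
is the one that relates two observable quantities. Yang and L\"u \cite{YL} proved it from the weak and strong energy conditions, by comparing the effective potential of photons with that of the Schwarzschild black hole. They also obtained a charged refinement of the photon sphere bound, and gave evidence for static black holes without spherical symmetry. Further bounds on static black holes can be found in \cite{Hod2,FS,Vert,WGC}.

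These arguments need a timelike Killing vector. Real black holes form, accrete and radiate, and then a photon has no conserved energy and no effective potential. Photon spheres and shadows in such spacetimes have been studied through their evolution equations \cite{MCS,CS} and in metrics of Vaidya type \cite{SP,Koga,VO}. There are also general criteria for the escape of photons emitted near null infinity \cite{Amo}. We know of no earlier bound on the shadow of a general time-dependent spacetime in terms of its mass. The difficulty is that a photon gains energy when matter crosses its path outward, so its effective impact parameter can decrease, and this can happen any number of times.

In this paper we prove (\ref{bound}) without assuming that the spacetime is static, stationary or slowly varying. The paper is organized as follows. Section 2 contains the formalism and the statements. In section 3 we compare the geometry of each radial light cone with that of a static black hole. In section 4 we turn this into a comparison of photon orbits and obtain the sharp bound. Section 5 treats matter that obeys only the dominant energy condition. We conclude in section 6.

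\section{General formalism and statements}

We work in Einstein gravity, $G_{\mu\nu}=8\pi T_{\mu\nu}$, in $D=n+2\ge4$ dimensions. A spherically symmetric metric has the form $g_2+R^2d\Omega_n^2$. Photon paths depend only on its conformal class, so we use the two-metric $\hat g=g_2/R^2$. Let $v$ label the ingoing radial light rays, and let $x$ be an affine parameter of $\hat g$ along them that vanishes at past null infinity. Then
\be
ds^2=\frac1{X^2}\Big(-U\,dv^2-2\,dv\,dx+d\Omega_n^2\Big)\,,\qquad X=\frac1R\,,\label{metric}
\ee
where $U$ and $X$ are arbitrary functions of $(v,x)$. By asymptotic flatness we mean that $v$ ranges over $\mathbb R$, and that $U$ and $X$ are smooth up to $x=0$ with
\be
U=x^2+O(x^{n+1})\,,\qquad X=x+O(x^{n+1})\,.\label{af}
\ee
Subscripts $v$ and $x$ denote partial derivatives. The future-directed radial null vectors are $\partial_x$ and $\cD=\partial_v-\frac12U\partial_x$. We define
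\be
\Psi=-\frac{2\cD X}{X}\,,\qquad F=|\nabla R|^2=\frac{\Psi X_x}{X}=1-\frac{2m}{R^{n-1}}\,.\label{defF}
\ee
Here $m$ is the Misner--Sharp mass parameter \cite{MS}. By (\ref{af}) it has a limit $\mu(v)$ at $x=0$, the Bondi mass parameter. We assume that $\mu=\sup_v\mu(v)$ is finite and positive, and set $M=n\Omega_n\mu/(8\pi)$, with $\Omega_n$ the volume of the unit sphere. Thus $M=\mu$ for $D=4$. The null energy condition makes $\mu(v)$ nondecreasing, and with the usual falloff at spatial infinity $M$ is the ADM mass. We only use $\mu(v)\le\mu$.

We exclude naked singularities by assuming that every ingoing radial ray from infinity can be followed until it reaches a marginally trapped sphere, $F=0$, or a regular centre. Let $x_+(v)$ be the value of $x$ where this first happens. At a regular centre $x_+=\infty$. We call $0<x<x_+(v)$ the exterior, and impose energy conditions only there.

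A non-radial photon follows a timelike geodesic of $\hat g$, whose proper time is the angle $\phi$ that it sweeps out. With $\omega=d\phi/dv$ and a dot for $d/d\phi$, the geodesic equations are
\be
\dot x=\frac{\omega^2-U}{2\omega}\,,\qquad \dot\omega=-\frac12U_x\,,\qquad \dot v=\frac1\omega\,.\label{geo}
\ee
A photon that enters at time $v_0$ with impact parameter $b$ has $x=0$ and $\omega=2/b$ at $\phi=0$. We say that it \emph{escapes} if it stays in the exterior for all $v>v_0$ and $R\to\infty$ as $v\to\infty$. We define
\be
R_{\rm sh}(v_0)=\sup\{\,b:\ \hbox{the photon }(v_0,b)\hbox{ does not escape}\,\}\,.
\ee
As written, this is a capture radius. The energy conditions below are invariant under time reversal. Applied to the time-reversed spacetime, $R_{\rm sh}$ is the radius of the shadow seen from future null infinity at a given retarded time: every photon received with larger $b$ came from the distant sky. This is the causal notion of a shadow used in \cite{Koga}. All statements hold in both readings.

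Our reference solution is the Reissner--Nordstr\"om (RN) black hole with $0\le q\le\mu$,
\be
X=x\,,\qquad U=x^2f(x)\,,\qquad f=1-2\mu x^{n-1}+q^2x^{2n-2}\,.
\ee
Its horizon $x_{\rm h}$ is the first zero of $f$, and its photon sphere $x_{\rm ph}<x_{\rm h}$ is the first maximum of $x^2f$. Its shadow radius $b_c$ is given by $b_c^{-2}=x_{\rm ph}^2f(x_{\rm ph})$. For $q=0$ we have
\be
b_c=\sqrt{\frac{n+1}{n-1}}\,\big[(n+1)\mu\big]^{\frac1{n-1}}\,,
\ee
which is $3\sqrt3M$ for $D=4$ and is the value proposed in \cite{LL} for general $D$.

Let $\rho$, $p_r$ and $p_t$ be the density, radial pressure and tangential pressure in any radially moving frame. Both $\rho-p_r$ and $p_t$ are independent of the frame. The energy flux need not vanish. We consider the conditions
\begin{align}
&T(k,k)\ge0\ \hbox{ for radial null }k\,,\qquad \rho-p_r\ge2\rho_q\,,\label{ec1}\\
&\rho-p_r+p_t\ge3\rho_q\,,\label{ec2}
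\end{align}
where $\rho_q=n(n-1)q^2/(16\pi R^{2n})$ is the energy density of the Coulomb field. The reader may set $q=0$ throughout. For $q>0$ the conditions say that the $q=0$ conditions hold once a Coulomb field has been subtracted.

For $q=0$, (\ref{ec1}) is the radial part of the dominant energy condition. The conditions are linear, and they hold for any mixture of the following:
\begin{itemize}
\item matter that obeys the dominant energy condition and has $p_t\ge0$, such as collisionless matter, null dust, Maxwell fields and four-dimensional Yang--Mills fields;
\item perfect fluids with $\rho\ge|p|$;
\item matter that obeys the weak energy condition and has $p_r=-\rho$, as in the Born--Infeld and Bardeen examples of \cite{LL}.
\end{itemize}
A scalar field with potential $V\ge0$ has $\rho-p_r+p_t=V-\frac12(\nabla\varphi)^2$, so it can violate (\ref{ec2}) where its gradient is spacelike.

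\medskip\noindent{\bf Theorem 1.} \emph{Suppose that (\ref{ec1}) and (\ref{ec2}) hold. Then every photon with $b>b_c$ escapes, so that}
\be
R_{\rm sh}(v_0)\le b_c\qquad\hbox{\emph{for all }}v_0\,.
\ee
\emph{Such a photon is deflected by no more than the RN photon with the same $b$, and $F>f(x_{\rm ph})$ all along it. Moreover, $R_{\rm sh}(v_0)=b_c$ if and only if the spacetime coincides with the reference solution outside the photon $(v_0,b_c)$, that is, in the region $v>v_0$, $0<x\le x(v)$.}

\medskip
For $D=4$ and $q=0$, the bound on $F$ says that the photon meets only spheres with $2m/R<\frac23$. Thus (\ref{bound}) also holds for a shadow cast by an opaque collapsing surface that is at least this compact.

\medskip\noindent{\bf Theorem 2.} \emph{Let $D=4$ and assume only the dominant energy condition. Then every photon with $b>20e^{1/5}M$ stays in $R>10M$ and escapes. In particular, $R_{\rm sh}(v_0)<25M$ for all $v_0$.}

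\section{Estimates on the light cones}

Write (\ref{metric}) as $X^{-2}\bar g$, with $\bar g=\hat g+d\Omega_n^2$. The Ricci tensor is
\be
{\cal R}_{\mu\nu}=\bar{\cal R}_{\mu\nu}+\frac nX\bar\nabla_\mu\bar\nabla_\nu X+\bar g_{\mu\nu}\Big(\frac{\bar\Box X}{X}-(n+1)F\Big)\,.\label{ricci}
\ee
Here $\bar{\cal R}_{\mu\nu}$ equals $-\frac12U_{xx}\,\hat g$ on the first factor and $(n-1)\,d\Omega_n^2$ on the second, and $\bar\Box X=(\Psi X)_x$. The $xx$ component, the two-dimensional trace and the angular component of Einstein's equations give
\begin{align}
X_{xx}&=\frac{8\pi}{n}X\,T_{xx}\,,\label{E1}\\
\Psi_x&=nF-(n-1)+\frac{8\pi}{n}R^2(\rho-p_r)\,,\label{E2}\\
U_{xx}&=2-n(n+1)(1-F)+16\pi R^2(\rho-p_r+p_t)\,.\label{E3}
\end{align}
All time derivatives are now contained in $\Psi$ and $F$. We can therefore treat these equations as ordinary differential equations on each cone $v=$ constant.

We first use only (\ref{ec1}). By (\ref{E1}), $X$ is convex in $x$, and so
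\be
X\ge x\,,\qquad X_x\ge1\,,\qquad \frac{X_x}{X}\ge\frac1x\,.\label{convex}
\ee
In the exterior $F>0$. It follows from (\ref{defF}) and (\ref{convex}) that $\Psi>0$ and $F\ge\Psi/x$. Differentiating (\ref{defF}) and using (\ref{E2}), we find
\be
F_x=\frac{X_x}{X}(\Psi_x-F)+\frac{\Psi X_{xx}}{X}\ge(n-1)(F-1)\frac{X_x}{X}\,,
\ee
which says that $m_x\le0$. The limit of $m$ at $x_+$ is nonnegative, and hence
\be
0\le m\le\mu\,,\qquad F\le1\,.\label{mass}
\ee
This is the well-known monotonicity of the Misner--Sharp mass \cite{Hayward}.

We need a sharper estimate. The function $h=(xf)'$ satisfies $h=nf-(n-1)+(n-1)q^2x^{2n-2}$. Let $\Delta=\Psi-xf$. Then (\ref{E2}), (\ref{ec1}) and $X\ge x$ give
\be
\Delta_x\ge n(F-f)\ge\frac nx\,\Delta\,.
\ee
Thus $\Delta/x^n$ is nondecreasing. By (\ref{af}) and (\ref{defF}), its limit at $x=0$ is $2(\mu-\mu(v))\ge0$. We conclude that
\be
F\ge\frac\Psi x\ge f(x)\,.\label{Fbound}
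\ee
In particular $F$ cannot vanish before $f$ does, so $x_+(v)\ge x_{\rm h}$. The whole strip $0<x<x_{\rm h}$ therefore lies in the exterior. In this strip $X_x/X=F/\Psi\le1/(xf)$, and integration gives
\be
x\le X\le Cx\qquad\hbox{for }x\le x_{\rm ph}\,,\label{Xbound}
\ee
where $C$ does not depend on $v$.

We now add (\ref{ec2}), and set $\delta=U-x^2f$. Subtracting the RN version of (\ref{E3}), we obtain
\be
\delta_{xx}=n(n+1)(F-f)+\Big[16\pi R^2(\rho-p_r+p_t)-3n(n-1)q^2x^{2n-2}\Big]\,.\label{dxx}
\ee
The first term is nonnegative by (\ref{Fbound}), and the bracket is nonnegative by (\ref{ec2}) and $X\ge x$. Since $\delta=\delta_x=0$ at $x=0$, convexity gives
\be
x\,\delta_x\ge\delta\ge0\,.\label{delta}
\ee
This replaces the comparison of static potentials in \cite{YL}.

\section{The sharp bound}

\subsection{Comparison of orbits}

In a static spacetime, $\delta\ge0$ and the conservation of energy would finish the proof. Here we compare whole orbits instead. In terms of $y=x/\omega$, the equations (\ref{geo}) become
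\be
\dot y=\frac12+\frac{y^2}2\Big(h(x)+\frac{x\delta_x-\delta}{x^2}\Big)\,,\qquad
\frac{\dot x}{x}=\frac1{2y}-\frac y2\Big(f(x)+\frac{\delta}{x^2}\Big)\,.\label{xy}
\ee
The two corrections are exactly the quantities whose signs are fixed by (\ref{delta}).

We also need that $f$ and $h$ are decreasing on $[0,x_{\rm ph}]$. To see this, put $z=x^{n-1}$. The photon sphere is the smallest root of $1-(n+1)\mu z+nq^2z^2$. This polynomial is nonpositive at $z=1/(n\mu)$, so $z_{\rm ph}\le1/(n\mu)$. In this range
\be
\frac{df}{dz}=-2\mu+2q^2z<0\,,\qquad \frac{dh}{dz}=-2n\mu+2(2n-1)q^2z<0\,,
\ee
because $q\le\mu$ and $2n-1<n^2$. The RN system is thus cooperative in $(x,-y)$, and the following lemma is in the spirit of Kamke's comparison principle \cite{Kamke}.

\medskip\noindent{\bf Lemma.} \emph{Let $(x,y)$ be a photon in our spacetime and $(\bar x,\bar y)$ an RN photon. Suppose that initially either $y=\bar y$ and $0<x\le\bar x$, or both start at infinity with $b\ge\bar b$. Then, for as long as both are defined and $0<\bar x<x_{\rm ph}$, we have at equal $\phi$}
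\be
x\le\bar x\,,\qquad y\ge\bar y\,,\qquad \frac{d}{d\phi}\,\frac{x}{\bar x}\le0\,.
\ee

\noindent\emph{Proof.} For photons starting at infinity, $y=\bar y=0$ and $x/\bar x\to\bar b/b$ as $\phi\to0$. Suppose first that the initial value of $x/\bar x$ is less than 1. On any initial interval where $x\le\bar x$, we have
\be
\dot y\ge\tfrac12\big(1+y^2h(\bar x)\big)\,,
\ee
and $\bar y$ solves the corresponding equation with the same initial value. Hence $y\ge\bar y$ there. Since also $f(x)\ge f(\bar x)>0$, we find
\be
\frac{d}{d\phi}\log\frac x{\bar x}=\frac12\Big(\frac1y-\frac1{\bar y}\Big)-\frac12\big(yf(x)-\bar yf(\bar x)\big)-\frac{y\,\delta}{2x^2}\le0\,.\label{ratio}
\ee
So the ratio never reaches 1, and the inequalities persist. If the initial ratio equals 1, we raise the initial $\bar x$ slightly, or lower $\bar b$ slightly. We then take the limit, using the continuous dependence of the RN orbit on compact intervals of $\phi$. $\Box$

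\subsection{Escape and deflection}

RN photons conserve $1/b=\frac12(\omega+x^2f/\omega)$. Consider the set of states
\be
\cE=\big\{0\le x<x_{\rm ph}\,,\ 0<\omega<\omega_c(x)\big\}\,,\qquad
\omega_c=b_c^{-1}+\sqrt{b_c^{-2}-x^2f}\,.
\ee
The decreasing curve $\omega_c(x)$ is the ingoing critical orbit. An RN photon in $\cE$ is either outgoing, or ingoing with $b>b_c$. It therefore stays below some $x_*<x_{\rm ph}$, and it returns to $x=0$ after a finite angle $\bar\Phi$.

We claim that a photon in our spacetime escapes if its state lies in $\cE$ at some time $v_0$. We compare it with the RN photon that has the same state. Using $v$ as the parameter, we have
\be
\frac{dx}{dv}=\frac12(\omega^2-U)\,,\qquad \frac{d\omega}{dv}=-\frac12\,\omega U_x\,.\label{geov}
\ee
On a bounded interval of $v$, the functions $U$ and $U_x$ are bounded for $0\le x\le x_*$. Thus $\omega$ stays bounded and away from zero. Also $x$ cannot return to zero on such an interval, since $dx/dv=\omega^2/2$ there. Together with the Lemma, this shows that the photon exists for all $v>v_0$ and has $0<x\le\bar x\le x_*$. In particular, the angle that it sweeps out never reaches $\bar\Phi$:
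\be
\int_{v_0}^\infty\omega\,dv\le\bar\Phi\,.\label{angle}
\ee
Now $U_x\ge(x^2f)'>0$, so $\omega$ is decreasing. It follows that
\be
\omega\le\frac{\bar\Phi}{v-v_0}\,,\qquad \frac{dx}{dv}\le\frac12\big(\omega^2-f(x_*)\,x^2\big)\,.\label{decay}
\ee
Hence $x\to0$, and $R\to\infty$ by (\ref{Xbound}). This proves the claim.

A photon with $b>b_c$ starts in $\cE$, because $\omega_c(0)=2/b_c$. It therefore escapes. Its deflection angle is the total angle minus $\pi$, so (\ref{angle}) is the bound on the deflection. Finally, (\ref{Fbound}) gives $F\ge f(x)>f(x_{\rm ph})$ along it.

\subsection{Saturation}

Consider the photon $(v_0,b_c)$, and compare it with the critical RN photon, which has $\bar x<x_{\rm ph}$ for all $\phi$. As above, the photon exists for all $v>v_0$. There are two cases.

Suppose that $x<\bar x$ at some $\phi$. At that point
\be
\omega=\frac xy<\frac{\bar x}{\bar y}=\omega_c(\bar x)<\omega_c(x)\,,
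\ee
so the state lies in the interior of $\cE$. By continuous dependence on $b$, all photons with $b$ close to $b_c$ also enter $\cE$, and they escape. Hence $R_{\rm sh}(v_0)<b_c$.

Otherwise $x=\bar x$ throughout. The three terms in (\ref{ratio}) are each nonpositive, so $\delta=0$ on the photon. On each cone $\delta$ is convex and nonnegative, so it vanishes on the whole segment between the photon and infinity. There (\ref{dxx}) gives $F=f$, and (\ref{Fbound}) gives $\Psi=xf$. It follows that $X_x/X=F/\Psi=1/x$, and hence $X=x$. The metric is therefore that of the reference solution outside the photon.

Conversely, if the metric has this form, then the photon is the critical RN photon and does not escape. This completes the proof of Theorem 1.

\subsection{The Bondi mass}

Let $q=0$, and write $b_c(\mu)$ to show the dependence on the mass. Let $\mu_-=\lim_{v\to-\infty}\mu(v)$. Under the assumptions of Theorem 1 we have
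\be
\limsup_{v_0\to-\infty}R_{\rm sh}(v_0)\le b_c(\mu_-)\,.\label{bondi}
\ee
After time reversal, this says that the late-time shadow is bounded by that of the Schwarzschild black hole with the \emph{final} Bondi mass.

To prove (\ref{bondi}), take $\mu'>\mu_-$ and $b_1>b_c(\mu')$, and choose $v_1$ such that $\mu(v)\le\mu'$ for $v\le v_1$. The estimates of section 3 hold cone by cone, so for $v\le v_1$ we may use $\mu'$ in place of $\mu$. Up to time $v_1$, every photon with $b\ge b_1$ is then bounded by the single Schwarzschild photon with parameters $(\mu',b_1)$. So (\ref{decay}) holds with constants that are independent of $b$ and $v_0$. As $v_0\to-\infty$, the values of $\omega$ and $x$ at time $v_1$ tend to zero uniformly in $b\ge b_1$. For early enough $v_0$, all these photons thus lie at time $v_1$ in the set $\cE$ of the full mass $\mu$, and they escape. Letting $\mu'\to\mu_-$ and $b_1\to b_c(\mu_-)$ gives (\ref{bondi}).

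The instantaneous Bondi mass gives no such bound. Take the four-dimensional Vaidya metric, $X=x$ and $U=x^2-2\mu(v)x^3$, and let $\mu(v)$ rise from an arbitrarily small positive value to $M$ during a time $\tau$ just after $v_0$. By (\ref{geov}), $x$ and $\omega$ change only by $O(\tau)$ in this interval. Any given $b<3\sqrt3M$ is therefore still captured when $\tau$ is small.

\section{The dominant energy condition alone}

We now prove Theorem 2. We set $n=2$, $q=0$ and $M=1$. The dominant energy condition implies (\ref{ec1}), so (\ref{convex})--(\ref{Xbound}) remain valid. However, (\ref{delta}) is no longer available. We shall replace $\omega$ by a quantity that includes an integral over the cone, and whose time derivative is controlled by the null energy condition.

In this section $f$ stands for $1-2X$, and we work in the region $R\ge10$. Define
\be
A=X_x\,,\qquad B=\frac\Psi X\,,\qquad r=\frac BA\,,\qquad \gamma=2\int_0^X(1-r)\,\frac{dX'}{X'}\,,
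\ee
where the integral is taken along the cone. Note that $AB=F$. Equations (\ref{E2}) and (\ref{mass}) give $XB_x\ge F-1\ge-2X$, and hence $B\ge1-2x\ge f$. Using $A\ge1$ and $F\le1$, we obtain
\be
f\le B\le1\le A\le\frac1f\,,\qquad f^2\le r\le1\,,\qquad 0\le\gamma\le8X\le0.8\,.\label{ranges}
\ee
Also $\gamma$ is nondecreasing in $X$.

\subsection{A monotonic quantity}

Let $G=\log X-\frac12\gamma$, so that $G_x=B/X$. Along a photon we define
\be
s=\frac{\omega^2}{X^2}\,,\qquad c=s+2G\,,\qquad \sigma=c-2\log X=s-\gamma\,.
\ee
Since $d/dv=\cD+\frac12\omega^2\partial_x$ and $\cD X=-\frac12X^2B$, equations (\ref{geov}) give
\be
\frac{dR}{dv}=-\frac12(sA-B)\,,\qquad
\frac{dc}{dv}=\cC\equiv-sU_x-s^2XA+2sXB+2\cD G\,.\label{cdot}
\ee

Fix the time $v$ and the value $c$. We extend $s$ from the photon out to infinity by setting $s=c-2G$ on the cone. Then $s_x=-2B/X$, and $s$ stays positive. The formula (\ref{cdot}) now defines $\cC$ along the whole segment. As $x\to0$, $s$ grows only logarithmically, and $\gamma$ is smooth and vanishes at $x=0$. Hence $\cC\to0$ there. Using $(\cD G)_x=\cD(G_x)-\frac12U_xG_x$, we find
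\be
\cC_x=-sU_{xx}+\frac{2\cD B+U_xB}{X}+2sXB_x-s^2XA_x+6sAB-s^2A^2-3B^2\,.\label{Cx}
\ee

Consider the null vector $k=\omega^{-1}\cD+\frac12\omega\,\partial_x+e$, where $\omega^2=sX^2$ and $e$ is a unit vector on the unit sphere. The components of the $\hat g$-Hessian of $X$ along $(\partial_x,\partial_x)$, $(\partial_x,\cD)$ and $(\cD,\cD)$ are respectively $A_x$, $(\cD X)_x$ and $\cD^2X+\frac12U_x\cD X$. Then (\ref{ricci}) gives
\be
16\pi s\,T(k,k)=s(2+U_{xx})-\frac{2\cD B+U_xB}{X}-2sXB_x+s^2XA_x-4sAB+2B^2\,.
\ee
Adding this to (\ref{Cx}), we arrive at the identity
\be
\cC_x+16\pi s\,T(k,k)=2s-(sA-B)^2\,.
\ee
We now use $T(k,k)\ge0$, $dx=dX/A$ and $A\ge1$. Denoting values at the photon by a subscript 0, we have
\be
-\frac{dc}{dv}\ge\int_0^{X_0}\Big[A(s-r)^2-\frac{2s}A\Big]dX\ge\int_0^{X_0}\big[(s-r)^2-2s\big]\,dX\,.\label{int}
\ee

To estimate the last integral, put $\lambda=\sigma_0-1+2\log(X_0/X)$. Then $s=\lambda+1+\gamma$ and $s-r=\lambda+(X^2\gamma)_X/(2X)$. The integral is the sum of the three terms
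\begin{align}
\int_0^{X_0}(\lambda^2-2\lambda-2)\,dX&=X_0(\sigma_0^2+1)\,,\nonumber\\
\int_0^{X_0}(\lambda X\gamma_X+2\lambda\gamma-2\gamma)\,dX&=X_0(\sigma_0-1)\gamma_0+\int_0^{X_0}\lambda\gamma\,dX\,,\nonumber\\
\int_0^{X_0}\Big(\frac{(X^2\gamma)_X}{2X}\Big)^2dX&\ge\frac34X_0\gamma_0^2\,.
\end{align}
The second line is an integration by parts, and the third is the Cauchy--Schwarz inequality. Let $t=\max(1-\sigma_0,0)$. Since $0\le\gamma\le\gamma_0$,
\be
\int_0^{X_0}\lambda\gamma\,dX\ge-X_0\gamma_0\int_0^{t/2}(t-2u)e^{-u}du\ge-\frac14X_0\gamma_0t^2\,.
\ee
Dropping the subscript, we conclude that
\be
\frac{dc}{dv}\le-X\cJ\,,\qquad \cJ=\sigma s+\kappa\,,\qquad \kappa=1-\gamma+\frac34\gamma^2-\frac14\gamma t^2\,.\label{J}
\ee

If $\sigma\ge1$, then $\cJ\ge\sigma^2+1\ge2$. If $\sigma<1$, then $\cJ=(1-\frac14\gamma)t^2-(2+\gamma)t+2+\frac34\gamma^2$, and minimizing over $t$ gives
\be
\cJ\ge\frac{4-6\gamma+2\gamma^2-\frac34\gamma^3}{4-\gamma}\ge0.024\,.\label{Jpos}
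\ee
In the last step we used that the numerator is decreasing and equals $0.096$ at $\gamma=0.8$. Thus $c$ strictly decreases along every photon in $R\ge10$.

\subsection{A barrier}

Define
\be
H=\Big(\frac R{10}\Big)^2e^{\frac4R-\frac25}\,,\qquad c_*(R)=H-1.16-2\log10\,,\qquad \ell=2\log\frac R{10}\,.
\ee
Then $R\,dH/dR=2fH$, and $1\le H\le e^\ell$ for $R\ge10$. Near its point of entry, a photon has $c\sim4R^2/b^2$, whereas $c_*\sim e^{-2/5}R^2/100$. So initially $c<c_*$ if $b>20e^{1/5}$. We show that the photon cannot leave the region $\{R>10,\ c<c_*\}$.

Suppose first that it reaches $c=c_*$ at some $R\ge10$. There $\sigma=H-1.16+\ell\ge-0.16$. By (\ref{ranges}) we have $f(sA-B)\le s-f^2$, and so (\ref{cdot}) and (\ref{J}) give
\be
\frac{d}{dv}(c-c_*)\le-X\big[\cJ-H(s-f^2)\big]\,.\label{bar}
\ee
If $s\le f^2$, the bracket is positive by (\ref{Jpos}). If $s>f^2$, we write it as
\be
\kappa+(f^2-\gamma)f^2-(1.16-f^2-\ell)(s-f^2)\,.
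\ee
Since $f^2\ge0.64$, $\gamma\le0.8$ and $t\le1.16$, the first two terms obey
\be
\kappa\ge\tfrac23-0.2\,(1.16)^2>0.39\,,\qquad (f^2-\gamma)f^2\ge-0.16\,.
\ee
The third term is harmless unless $\ell<0.52$. In that case
\be
s-f^2\le\sigma+0.16\le e^\ell-1+\ell\le2.32\,\ell\,,
\ee
and the amount subtracted is at most $2.32\,\ell\,(0.52-\ell)<0.16$. The bracket in (\ref{bar}) is therefore always positive, and $c$ cannot reach $c_*$ from below.

Suppose next that the photon reaches $R=10$ with $c<c_*$. Then $\sigma<-0.16$, so $s<0.64=f^2$ and $sA-B<0$. By (\ref{cdot}) we have $dR/dv>0$, which is impossible at the first arrival.

The photon thus stays in $R>10$, where $x\le X<0.1$, and by (\ref{geov}) it exists for all $v>v_0$. It remains to show that $X\to0$. Since $s>0$, we have $2\log X<c+0.8$, which settles the case $c\to-\infty$. Otherwise the decreasing function $c$ is bounded at late times, and (\ref{J}) and (\ref{Jpos}) show that $\int^\infty X\,dv$ is finite. In that case $dX/dv=\frac12X^2(sA-B)$ is also bounded, so again $X\to0$. Since $20e^{1/5}<25$, this proves Theorem 2.

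\section{Conclusions}

We have shown that the shadow bound in (\ref{chain}) does not depend on the black hole being static. For spherically symmetric matter obeying (\ref{ec1}) and (\ref{ec2}), no history of collapse, accretion or radiation can produce a shadow larger than that of the Schwarzschild black hole with the same ADM mass. The bound follows from a stronger fact: in the conformal coordinate $x$, each photon with $b\ge b_c$ stays outside the Schwarzschild photon with the same impact parameter, angle by angle. This also gives the bound on the deflection and the characterization of equality. Within this class, a single measurement of the shadow radius in four dimensions gives $M\ge R_{\rm sh}/(3\sqrt3)$, however rapidly the source is changing.

Condition (\ref{ec2}) is sufficient, and we do not claim that it is necessary. It does not follow from the energy conditions used for static black holes in \cite{YL}, and it can fail for scalar fields. Theorem 2 covers all matter that obeys the dominant energy condition, but we have made no attempt to optimize its constant. We have not been able to lower $25$ to $3\sqrt3$ in that generality, nor have we found a counterexample.

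Two further directions remain. One is a time-dependent version of the first two inequalities in (\ref{chain}). This requires a rule for comparing the horizon, the photon sphere and the shadow at different times. The other is to give up spherical symmetry, where photons no longer reduce to geodesics of a two-metric.

\begin{thebibliography}{99}

\bibitem{Hod} S.~Hod, Phys.\ Lett.\ B {\bf 727} (2013) 345.

\bibitem{CGP} M.~Cveti\v c, G.~W.~Gibbons and C.~N.~Pope, Phys.\ Rev.\ D {\bf 94} (2016) 106005.

\bibitem{LL} H.~L\"u and H.-D.~Lyu, ``On the size of a black hole: the Schwarzschild is the biggest,'' arXiv:1911.02019.

\bibitem{YL} R.-Q.~Yang and H.~L\"u, ``Universal bounds on the size of a black hole,'' Eur.\ Phys.\ J.\ C {\bf 80} (2020) 949, arXiv:2001.00027.

\bibitem{Hod2} S.~Hod, ``Lower bound on the radii of black-hole shadows,'' arXiv:2603.03421.

\bibitem{FS} J.~Fu and Y.~Song, ``The shadow radius lower bound is more robust than the photon sphere radius lower bound in $n$-dimensional Einstein gravity,'' arXiv:2606.27795.

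\bibitem{Vert} V.~Vertogradov, ``Universal bounds on horizons, photon spheres, and shadows: the role of energy conditions in spherically symmetric black holes,'' arXiv:2603.01937.

\bibitem{WGC} R.~Kumar Walia, B.~Georgiev and C.-k.~Chan, ``Universal bounds on black hole observables imposed by energy conditions,'' arXiv:2607.11840.

\bibitem{MCS} A.~K.~Mishra, S.~Chakraborty and S.~Sarkar, ``Understanding photon sphere and black hole shadow in dynamically evolving spacetimes,'' arXiv:1903.06376.

\bibitem{CS} L.-M.~Cao and Y.~Song, ``Quasi-local photon surfaces in general spherically symmetric spacetimes,'' arXiv:1910.13758.

\bibitem{SP} J.~Solanki and V.~Perlick, ``Photon sphere and shadow of a time-dependent black hole described by a Vaidya metric,'' arXiv:2201.03274.

\bibitem{Koga} Y.~Koga, N.~Asaka, M.~Kimura and K.~Okabayashi, ``Dynamical photon sphere and time evolving shadow around black holes with temporal accretion,'' Phys.\ Rev.\ D {\bf 105} (2022) 104040, arXiv:2202.00201.

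\bibitem{VO} V.~Vertogradov and A.~\"Ovg\"un, ``Shadow of the generalized Vaidya black hole,'' arXiv:2607.17483.

\bibitem{Amo} M.~Amo et al., ``Asymptotic behavior of null geodesics near future null infinity IV: null-access theorem for generic asymptotically flat spacetime,'' arXiv:2305.01767.

\bibitem{MS} C.~W.~Misner and D.~H.~Sharp, Phys.\ Rev.\ {\bf 136} (1964) B571.

\bibitem{Hayward} S.~A.~Hayward, ``Gravitational energy in spherical symmetry,'' Phys.\ Rev.\ D {\bf 53} (1996) 1938.

\bibitem{Kamke} E.~Kamke, ``Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen II,'' Acta Math.\ {\bf 58} (1932) 57.

\end{thebibliography}

\end{document}
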